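# The No Gap Conjecture is false: the lengths of maximal green sequences are arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brüstle, Dupont and Pérotin conjectured that the lengths of the maximal green sequences of a quiver form an interval. We give a counterexample with eight vertices. More strongly, every nonempty finite set of integers is, up to translation, the set of lengths for some quiver. The same construction shows that deciding whether a quiver has a maximal green sequence is NP-hard. Finally, an oriented tree with eight vertices disproves the polygonal deformation conjecture of Hermes and Igusa and its refinement by Gorsky and Williams.

## 1. Introduction

All quivers are finite, without loops or 2-cycles. We abbreviate "maximal green sequence" to MGS, and write $\Lambda(Q)$ for the set of lengths of the MGSs of $Q$.

Keller [Ke] showed that an MGS of length $\ell$ factors the refined Donaldson–Thomas invariant into $\ell$ quantum dilogarithms. Allman [A] constructed factorizations interpolating between extremal ones. He points to the following conjecture, which asserts that interpolation is always possible [A, §9.3].

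**No Gap Conjecture** [BDP, Conjecture 2.22]. *For every quiver $Q$, the set $\Lambda(Q)$ is an interval of integers.*

**Previous results.** Kase [Ka] proved the conjecture in types $A_n$ and $\widetilde A_{n,1}$. Garver and McConville [GM] proved it in mutation type $A$ and for oriented cycles. Hermes and Igusa [HI] proved it in finite cluster type and for tame acyclic quivers, whose lengths were studied further in [KN]. Gaps were known for valued quivers such as $B_2$, which the conjecture excludes.

The proofs in [GM, HI] show that any two MGSs are connected by moves across squares and pentagons. Hermes and Igusa state this connectivity as a stronger conjecture and prove it for tame hereditary algebras. Gorsky and Williams [GW, Conjecture 4.11] proposed a refinement for all finite-dimensional algebras and proved it for Nakayama algebras.

**New results.**

**Theorem A.** *Let $Q$ have vertices $a,b,e,f,r,u,v,w$ and the following arrows.*

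- *Single:* $a\to v,\ a\to w,\ v\to r,\ w\to r,\ v\to b,\ w\to b,\ u\to v$.
- *Double:* $e\to a,\ v\to e,\ w\to e,\ r\to f,\ b\to f$.
- *Quadruple:* $b\to a,\ f\to v,\ f\to w,\ u\to a,\ b\to u,\ f\to u$.

*Then $\Lambda(Q)=\{18,20\}$.*

**Theorem B.** *For every nonempty finite set $S\subset\mathbb Z$ there are a quiver $Q$ and an integer $t$ with $\Lambda(Q)=S+t$.*

The translation is necessary: for example, $1\in\Lambda(Q)$ forces $Q$ to be a point.

**Theorem C.** *Deciding whether a quiver has an MGS is NP-hard, even when at most four arrows join any two vertices.*

Soukup [S] proved NP-hardness of other mutation problems. I know of no earlier hardness result for MGSs.

**Theorem D.** *Let $Q$ be the star with three arrows into its centre and four arrows out of it. Then $Q$ has an MGS of length $135$ that is not connected by polygon moves to an MGS of length $8$. Hence the conjectures of Hermes–Igusa and Gorsky–Williams fail for the hereditary algebra $\mathbb CQ$.*

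The quivers constructed for Theorems A–C have oriented cycles. I do not decide whether a wild *acyclic* quiver can have a gap, which is the setting in which [HI, KN] state the conjecture. Theorem D shows that the connectivity statement behind the known proofs is false in that setting.

Theorems A–C rest on a seven-vertex "switch" whose MGSs form two separate families. The idea of seeking such families came from the twice-punctured torus, discussed in [GW].

## 2. Preliminaries

Identify each vertex with its basis vector in $\mathbb Z^{Q_0}$. Juxtaposition denotes addition, so $avr=a+v+r$ and $-avr=-(a+v+r)$. Let $\omega$ be the skew form with
$$\omega(i,j)=\#\{i\to j\}-\#\{j\to i\}.$$

We use the standard description of green mutation by $c$-vectors [DWZ, NZ]. A *state* is the set of $c$-vectors of a seed. Each of its vectors is positive (all coordinates $\ge0$) or negative. The initial state is $Q_0$. Mutation at a positive vector $c$ of a state is
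$$c\mapsto -c,\qquad d\mapsto d+\max(\omega(c,d),0)\,c\quad(d\ne c).$$

A *green sequence* is a sequence of such mutations, and its *terms* are the mutated vectors. It is an MGS if it ends with all vectors negative. We write $c\prec d$ if both are terms and $c$ comes first. For $1\to2$ the MGSs are $(2,1)$ and $(1,12,2)$. The other common convention is obtained by reversing all arrows.

We use three known results.

**(F1)** [BHIT, Theorem 4]. An MGS never mutates at the source of a multiple arrow. That is, if it mutates $c$, then $\omega(c,d)\le1$ for every $d$ in the current state. If $\omega(c,d)\ge2$, we say that $d$ *blocks* $c$.

**(F2)** [M, Theorem 9; GMS, Theorem 3.3]. The terms of an MGS that are supported on a full subquiver form an MGS of that subquiver.

**(F3)** [I]. If $Q$ is acyclic, the terms of an MGS are the dimension vectors of exceptional representations $M_1,\dots,M_\ell$ with $\operatorname{Hom}(M_i,M_j)=0$ for $i<j$. Every representation $X$ has a filtration $0=X_0\subseteq\dots\subseteq X_\ell=X$ with $X_i/X_{i-1}\in\operatorname{add}M_i$.

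In particular, each vertex is a term exactly once. A vector supported on an acyclic full subquiver is a term at most once, since exceptional representations are determined by their dimension vectors.

**Lemma 1.** *Let $g$ be a vertex such that $\omega(g,-)$ takes only even values. In any MGS:*

1. *the only term involving $g$ is $g$ itself;*
2. *earlier terms $c$ have $\omega(g,c)\ge0$, and later terms have $\omega(g,c)\le0$;*
3. *$\omega(g,-)\le0$ on the state in which $g$ is mutated.*

*Proof.* By (F1) and parity, $\omega(c,\pm g)\le0$ whenever $c$ is mutated in a state containing $\pm g$. So other mutations never change $\pm g$. For the same reason, mutation at $g$ changes no other vector. All three claims follow. ∎

**Lemma 2.** *Let $Z$ be an acyclic full subquiver whose underlying graph is a cycle. Every MGS has terms $\beta\prec\beta'$ that are indicator vectors of disjoint connected subsets of $Z$, the first closed under successors in $Z$ and the second under predecessors.*

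*Proof.* Restrict to $Z$ and apply (F3) to the representation with $\mathbb C$ at every vertex and identity maps. Its Tits form is $0$, so it is not exceptional. Its filtration therefore has at least two nonzero factors. Take the first and the last. ∎

## 3. The switch

The *switch* $\Sigma$ is the quiver of Theorem A with $u$ deleted. Let $W$ be its full subquiver on $a,v,w,r,b$. Both are symmetric under $v\leftrightarrow w$. The mutation rule gives the following MGS of $W$.

| step | term | resulting state |
|---|---|---|
| 1 | $a$ | $-a,\ av,\ aw,\ r,\ b$ |
| 2 | $av$ | $v,\ -av,\ aw,\ avr,\ b$ |
| 3 | $v$ | $-v,\ -a,\ aw,\ avr,\ vb$ |
| 4 | $avr$ | $-v,\ vr,\ aw,\ -avr,\ vb$ |
| 5 | $vr$ | $r,\ -vr,\ aw,\ -a,\ vb$ |
| 6 | $aw$ | $awr,\ -vr,\ -aw,\ w,\ vb$ |
| 7 | $awr$ | $-awr,\ -vr,\ r,\ w,\ vb$ |
| 8 | $vb$ | $-awr,\ -vr,\ vrb,\ w,\ -vb$ |
| 9 | $vrb$ | $-awr,\ b,\ -vrb,\ w,\ r$ |
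| 10 | $w$ | $-awr,\ wb,\ -vrb,\ -w,\ wr$ |
| 11 | $wr$ | $-a,\ wb,\ -vrb,\ r,\ -wr$ |
| 12 | $wb$ | $-a,\ -wb,\ -vrb,\ wrb,\ -wr$ |
| 13 | $wrb$ | $-a,\ r,\ -vrb,\ -wrb,\ b$ |
| 14 | $r$ | $-a,\ -r,\ -vb,\ -wb,\ b$ |
| 15 | $b$ | $-a,\ -r,\ -v,\ -w,\ -b$ |

The pairs of steps $(3,4)$, $(11,12)$ and $(14,15)$ commute. Interchanging the first two pairs gives the intermediate states
$$3':\ \{v,\,r,\,aw,\,-avr,\,b\},\qquad 11':\ \{-awr,\,-wb,\,-vrb,\,b,\,wr\}.$$

**Proposition 3.** *Inserting $e$ after step 1 and $f$ after step 13 gives an MGS of $\Sigma$. Conversely, up to $v\leftrightarrow w$ and the three interchanges, every MGS of $\Sigma$ is the sequence in the table with $e$ inserted before $v$ and $f$ inserted after $w$. In particular, it has length $17$.*

*Proof.* On the lattice of $W$, with stars denoting coordinate functions,
$$\omega(e,-)=2(a^*-v^*-w^*),\qquad \omega(f,-)=2\theta,\quad\text{where }\theta=2v^*+2w^*-r^*-b^*.$$
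The first functional is $\ge0$ on term 1 and $\le0$ on state 1. The second is $\ge0$ on terms 1–13 and $\le0$ on state 13. So $e$ and $f$ are unchanged until they are mutated, and their mutations change nothing else. This proves the first claim.

Now take any MGS. Lemma 1 applies to $e$ and $f$ and gives
$$a\prec e\prec v,w\prec f\prec r,b.$$
Deleting $e$ and $f$ leaves an MGS of $W$, which must start with $a$.

Apply Lemma 2 to the cycle $\{a,v,w,r\}$. Here $\beta\in\{r,vr,wr,vwr\}$ and $\beta'\in\{a,av,aw,avw\}$. Since $a$ is first, $\beta'\ne a$. Thus $\theta(\beta')>0$, so $\beta'\prec f$ and $\beta\ne r$. Disjointness gives
$$vr\prec aw\quad\text{or}\quad wr\prec av.\tag{1}$$

For the cycle $\{v,w,r,b\}$ we have $\beta\in\{r,b,vrb,wrb\}$ and $\beta'\in\{v,w,vwr,vwb\}$. Again $\theta(\beta')>0$, so $\beta\ne r,b$. Hence
$$vrb\prec w\quad\text{or}\quad wrb\prec v.\tag{2}$$

Each of the states 1–11, $3'$ and $11'$ contains a vector with $\theta>0$. By Lemma 1, $f$ cannot be mutated in these states. Therefore $r$ and $b$ cannot be mutated either, as long as the sequence has visited only these states.

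By symmetry we may now assume that the second term is $av$. Then (1) gives $vr\prec aw$. Besides $r$ and $b$, the positive vectors that could lead out of the listed states are excluded as follows.

- The vector $aw$ must wait for $vr$.
- The vector $vb$ is blocked in states 3–5 by $aw$ and in state 6 by $awr$. Indeed, $\omega(vb,aw)=2$ and $\omega(vb,awr)=3$.
- In states 6–8, $w$ must wait for $vrb$. This follows from (2), because $v$ has already occurred with no earlier $wrb$.

So the sequence follows the table, up to the interchanges. ∎

We call $v,w$ the *literals* of the switch and write $\bar v=w$, $\bar w=v$. In an MGS, the literal that occurs first is *true* and the other is *false*. After eight terms the switch reaches its *window*. If $v$ is true, the window is
$$\{-awr,\ -vr,\ r,\ w,\ vb,\ -e,\ f\},\tag{3}$$
and the next term must be $vb$. We call that term the *exit*.

## 4. Blocks

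Suppose a state contains a positive vector $m$ and two *chains* of positive vectors $d^i_1,\dots,d^i_{l_i}$, where $i=1,2$ and $l_i\ge0$. Assume that, up to skew-symmetry, their only nonzero pairings are
$$\omega(m,d^i_1)=\omega(d^i_j,d^i_{j+1})=1.$$
For $\xi$ in the poset $R=\{0,\dots,l_1\}\times\{0,\dots,l_2\}$, put
$$m_\xi=m+\sum_i(d^i_1+\dots+d^i_{\xi_i}),\qquad \widehat m=m_{(l_1,l_2)}.$$
The set $[m]=\{m_\xi:\xi\in R\}$ is the *block* of $m$.

**Lemma 4.** *Mutate at vectors of $[m]$, in any available order, until the state contains none. Then each $m_\xi$ is mutated exactly once, in an order extending that of $R$. The vectors $m,d^i_j$ are finally replaced by $-\widehat m,d^i_j$.*

We call this *running the block*.

*Proof.* We have $\omega(m_\xi,m_\eta)=\sum_i\operatorname{sgn}(\eta_i-\xi_i)$. Also, $\omega(m_\xi,d^i_j)$ is $1$ if $\xi_i\in\{j-1,j\}$ and is $0$ otherwise.

We claim that the indices mutated so far form an order ideal $Y$, and that our vectors have become:

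- $m_\xi$, for $\xi$ minimal in $R\setminus Y$;
- $-m_\xi$, for $\xi$ maximal in $Y$;
- $d^i_j$, whenever the slices $\xi_i=j-1$ and $\xi_i=j$ of $Y$ have the same size.

This holds for $Y=\varnothing$. Let $\xi$ be minimal outside $Y$, and let $\epsilon_i$ be the unit vectors. The only listed vectors $d$ with $\omega(m_\xi,d)>0$ are $-m_{\xi-\epsilon_i}$ and $d^i_{\xi_i+1}$, when present. For each of them the pairing is $1$. Mutation turns them into $d^i_{\xi_i}$ and $m_{\xi+\epsilon_i}$, which gives the list for $Y\cup\{\xi\}$. The process stops exactly when $Y=R$. ∎

## 5. Machines

A *machine* is a quiver built from $n$ disjoint switches and an ordered list of *jobs* $D_1,\dots,D_k$, with $k\ge1$. There are no arrows between different switches. Every job vertex

- sends four arrows to the vertex $a$ of each switch;
- sends four arrows to each vertex of each earlier job;
- receives four arrows from each of the vertices $b,f$ of each switch;
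- sends one arrow to each of its *ports*, specified next.

A *probe* is a job with one vertex, whose ports are any subset of the two literals of one switch. The other jobs have three vertices $p,q,s$ and single arrows $p\to q\to s$, with the following further data.

| job | arrows $s\to p$ | ports of $p$ | ports of $q$ | ports of $s$ |
|---|---|---|---|---|
| test of $x$ | 3 | $x,\ r_0$ | $x,\ \bar x$ | $\bar x$ |
| implication $x\Rightarrow y$ | 3 | $x,\ y$ | $x,\ y,\ \bar x$ | $\bar x$ |
| clause $x\vee y\vee z$ | 1 | $z,\ x$ | $x,\ y$ | $y,\ z$ |

Here $x,y,z$ are literals of distinct switches. If tests are used, $r_0$ is the vertex $r$ of a reserved switch whose literals are never ports.

By (F2) and Proposition 3, every MGS of a machine determines a truth assignment.

### 5.1. Entering and leaving the windows

Call a state *$j$-ready* if it consists of a window of each switch, the vertices of $D_j,\dots,D_k$, and vectors with a negative coordinate on $D_1\cup\dots\cup D_{j-1}$. Vectors of the last kind stay negative from then on, so we ignore them.

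**Lemma 5.** *Every MGS reaches a $1$-ready state after exactly $8n$ terms. The $1$-ready state of any truth assignment can be reached by a green sequence. From a $(k+1)$-ready state, a green sequence can be completed to an MGS, and every completion adds exactly $9n$ terms.*

*Proof.* The first eight terms of a switch involve only $a,e,v,w,r$. These vertices send no arrows to jobs, so those terms leave the job vertices unchanged.

Until it reaches its window, a switch contains one of $a,av,aw,avr,awr$, and this blocks every job vertex. Conversely, a job vertex $u$ blocks every exit, since $\omega(vb,u)\ge3$ and $\omega(wb,u)\ge3$. With (F2) and Proposition 3, this proves the first two claims.

From a $(k+1)$-ready state the switches evolve independently, and each needs nine more terms. ∎

### 5.2. Running a job

Fix a $j$-ready state. A false literal $x$ has the chain $(x,r)$, where $r$ belongs to the same switch. The port $r_0$ has the chain $(r_0)$. These ports are called *live*; true literals are not. By (3), the chains lie in the state.

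Let $c$ be a nonzero $0/1$ vector on $D_j$. Its ports are those of the vertices in its support. Call $c$ *admissible* if it has at most two live ports and $\omega(c,x)=1$ for each live port $x$. The chains of those ports then define a block $[c]$ as in §4. For admissible $c$ and $d$,
$$\omega(c_\xi,d_\eta)=\omega(c,d)+\sum_{i}\operatorname{sgn}(\eta_i-\xi_i),\tag{4}$$
where the sum is over their common live ports.

**Lemma 6.** *Let $c$ be admissible and $g\in[c]$. Mutation at $g$ changes no vertex of a later job, and no window vector outside the chains of $c$. Moreover, $g$ blocks all exits and all vertices of later jobs.*

*Proof.* For a vertex $u$ of a later job, $\omega(g,u)\le-4$.

Consider a switch, say with window (3). The component of $g$ on it is $0$, $w$ or $wr$, or else $r$ if the switch is reserved. Let $|c|\ge1$ be the size of the support of $c$. Then
$$\omega(g,-awr)\le1-4|c|,\qquad \omega(g,vb)\le1-3|c|\le-2,$$
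$$\omega(g,f)\le2-4|c|,\qquad \omega(g,-e)\le0.$$
Also $\omega(g,-vr)\le0$. The only positive contribution to this pairing comes from the component $r$, and it is cancelled by $\omega(c,r)=1$. Finally, $\omega(g,w)\le0$ and $\omega(g,r)\le0$ unless the vector in question lies in a chain of $c$. ∎

By (F2), the next term supported on any switch must be its exit. So **while a block vector is in the state, an MGS can mutate neither a switch vector nor a vertex of a later job.** We use this repeatedly.

In particular, an MGS must run the block of a probe and then move on to the next job. This takes three terms if the probe has a false port, and one term otherwise.

**Proof of Theorem A.** The quiver is a machine with one switch and one probe, whose port is $v$. By Lemma 5, an MGS has length $17+1$ if $v$ is true and $17+3$ if $v$ is false. Both cases occur. ∎

**Lemma 7.** *Let $c_1,\dots,c_h$ be an MGS of $D_j$ all of whose $c$-vectors are admissible up to sign. From a $j$-ready state, the blocks $[c_1],\dots,[c_h]$ can be run in succession, ending in a $(j+1)$-ready state. After each block the chains are restored, and the job's vectors form the corresponding state of $D_j$, with each negative vector $-d$ replaced by $-\widehat d$.*

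*Proof.* By Lemmas 4 and 6, it remains to follow the job's other vectors while a block $[c]$ runs. We use (4).

For a positive vector $d$ we have $\omega(c_\xi,d)\le\omega(c,d)$. So $d$ is unchanged unless $\omega(c,d)=1$. In that case it becomes $c+d$ at the first step. It then stays fixed, since $\omega(c_\xi,c+d)\le0$ for $\xi\ne0$.

For a negative vector we have $\omega(c_\xi,-\widehat d)\le\omega(c,-d)$, with equality exactly when $\xi$ is maximal on all common live ports. So it is unchanged unless $\omega(c,-d)=1$. There are then two cases.

- If $c-d$ is negative, every live port of $c$ is a port of $d$. The change occurs at the last step and gives $\widehat c-\widehat d=-\widehat{d-c}$.
- If $c-d$ is positive, the change occurs at the index that is maximal on the live ports of $d$ and zero elsewhere. It gives $c-d$. Every later index $\xi$ is nonzero on a live port of $c-d$, so $\omega(c_\xi,c-d)\le0$. ∎

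Every three-vertex job has the two MGSs
$$(p,\ pq,\ s,\ q)\qquad\text{and}\qquad(q,\ p,\ qs,\ s).\tag{5}$$
In each of them, the $c$-vectors are the terms and their negatives.

**Lemma 8.** *Suppose two job vertices $g,h$ are joined by a single arrow $g\to h$ and share a literal port $x$. In any MGS in which $x$ is false, $h\prec g$.*

*Proof.* Restrict to the switch of $x$ together with $g$ alone, or with $h$ alone. This is a machine with one probe. The probe runs in the window, and the false literal occurs afterwards. So $g\prec x$ and $h\prec x$.

Lemma 2 for the triangle $\{g,h,x\}$ gives $x\prec g$, or $x\prec gh$, or $hx\prec g$. The first is impossible. So is the second, since (F3) would give $x\prec gh\prec h$. Hence $hx\prec g$, and (F3) gives $h\prec hx$. ∎

**Proposition 9.** *The truth assignment of any MGS satisfies all implications and clauses of the machine. Suppose a $j$-ready state satisfies $D_j$, which is automatic for a test. Then $D_j$ can be run, reaching a $(j+1)$-ready state. If $D_j$ is a test or an implication, every MGS through the $j$-ready state does this, using exactly the following number of terms.*

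| job | $x$ true | $x$ false |
|---|---|---|
| test of $x$ | 14 | 13 |
| $x\Rightarrow y$, with $y$ true | 10 | 10 |
| $x\Rightarrow y$, with $y$ false | impossible | 28 |

*Proof.* If all literals of a clause are false, Lemma 8 gives $q\prec p\prec s\prec q$, which is absurd. If one is true, cyclic symmetry lets us assume it is $x$. Then Lemma 7 applies to the first sequence in (5).

If an implication fails, Lemma 8 gives $s\prec q\prec p$. The restriction of the MGS to that job then starts with $s$, contradicting (F1).

Now let $D_j$ be a test or a satisfied implication. Put $\varepsilon=1$ for a test and $\varepsilon=0$ for an implication. Lemma 7 applies to the first sequence in (5) if $x$ is true, and to the second if $x$ is false. It remains to count the terms in an arbitrary MGS.

*Suppose $x$ is true.* Lemma 8 gives $s\prec q$, and $p$ blocks $s$, so the job starts with $p$. Apply Lemma 4 to $p$ with the longer chain $(q,\bar x,r)$ and, for a test, the chain $(r_0)$. The resulting block is $[p]\cup[pq]$.

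Each of its vectors $g$ has $\omega(s,g)\ge2$, and $q$ must wait for $s$. So its $4(1+\varepsilon)$ terms run without interruption. The job's vectors are then $-\widehat{pq},\,q,\,s$.

The next term must be $s$. The block $[s]$ runs without interruption, since $\omega(q,s_\xi)=2$ for $\xi\ne0$. Only $[q]$ remains. The total is $4(1+\varepsilon)+3+3$.

*Suppose $x$ is false.* Let $\alpha\in\{1,2\}$ be the number of live ports of $q$. Lemma 8 gives $q\prec p$, and $p$ blocks $s$, so the job starts with $q$. This turns $s$ into $qs$.

By (4), $\omega(p,q_\xi)\ge2$ for $\xi\ne0$, and $\omega(qs,p_\xi)\ge2$ for all $\xi$. So $[q]$ must be completed first, and then $[p]$.

Next $[qs]$ runs. Since $q$ and $qs$ have the same live ports, $-\widehat q$ becomes $s$ only at its last step. The final term is $s$, which has no live port. The total is $3^\alpha+3^\alpha(1+\varepsilon)+3^\alpha+1$. ∎

## 6. Proofs of Theorems B and C

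**Proof of Theorem B.** Write $S=\{\sigma_0<\dots<\sigma_m\}$. A single vertex handles $m=0$, so let $m\ge1$.

Take a reserved switch and $m$ further switches with literals $v_i,w_i$. Add the implications $v_{i+1}\Rightarrow v_i$ for $1\le i<m$. The satisfying assignments of $v_1,\dots,v_m$ are indexed by $j\in\{0,\dots,m\}$, with $v_i$ true exactly when $i\le j$.

Now add any collection of tests. By Lemma 5 and Proposition 9, each assignment $j$ is realized by an MGS. All MGSs realizing it have the same length $L_j$, regardless of the reserved switch. There are no other MGSs.

Adding a test of $v_i$ raises $L_i-L_{i-1}$ by one and leaves the other consecutive differences unchanged. Adding a test of $w_i$ lowers that difference by one. We can therefore arrange $L_i-L_{i-1}=\sigma_i-\sigma_{i-1}$ for every $i$. Then $\Lambda(Q)=S+(L_0-\sigma_0)$. ∎

**Proof of Theorem C.** Satisfiability of formulas in conjunctive normal form with three distinct variables per clause is NP-complete. Given such a formula, build the machine with one switch per variable and one clause job per clause. This takes polynomial time, and at most four arrows join any two vertices. By Lemma 5 and Proposition 9, the machine has an MGS if and only if the formula is satisfiable. ∎

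## 7. Proof of Theorem D

For quivers, the polygons of the oriented exchange graph are squares and pentagons [HI, §2.1]. A polygon move replaces consecutive terms in one of two ways:
$$(c,d)\leftrightarrow(d,c)\quad\text{if }\omega(c,d)=0,$$
$$(c,\ c+d,\ d)\leftrightarrow(d,c)\quad\text{if }\omega(c,d)=1.$$

We first construct some green sequences. Suppose a state contains $m,d_1,\dots,d_k$ with $\omega(m,d_i)=1$ and $\omega(d_i,d_j)=0$. Suppose also that $m_X=m+\sum_{i\in X}d_i$ is positive for every $X\subseteq[k]=\{1,\dots,k\}$. Then
$$\omega(m_X,m_Y)=|Y|-|X|.$$
Call an ordering of the vertices of a cube *nested* if the cube is a point, or if for some coordinate it lists the face with value $0$ and then the face with value $1$, each in a nested order.

**Lemma 10.** *The vectors $m_X$ can be mutated in any nested order. This replaces $m,d_1,\dots,d_k$ by $-m_{[k]},d_1,\dots,d_k$.*

*Proof.* Induct on $k$, the case $k=0$ being trivial. Assume that the first split is by coordinate $1$.

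While the first face is mutated, $d_1$ becomes $m+d_1$ at the first step. It then stays fixed, since $\omega(m_X,m+d_1)=1-|X|$. By induction we reach $-m_Y,\ m+d_1,\ d_2,\dots,d_k$, where $Y=[k]\setminus\{1\}$.

Apply induction to the second face. Since $\omega(m_X,-m_Y)=|X|-k+1$, the vector $-m_Y$ changes only at the last step, when it becomes $d_1$. ∎

Let $Q$ have centre $o$, arrows $s_i\to o$ for $i=1,2,3$, and arrows $o\to t_j$ for $j=4,5,6,7$. After mutating $s_1,s_2,s_3$, Lemma 10 applies with
$$m=o+s_1+s_2+s_3,\qquad d_i=-s_i\ \ (i\le3),\qquad d_j=t_j\ \ (j\ge4).$$
Mutate the 128 vectors $m_X$ in the following nested order, where coordinates are listed from most to least significant.

1. First take the sets with $4\notin X$, lexicographically in the coordinates $1,2,3,5,6,7$.
2. Then take the sets with $4\in X$, lexicographically in the coordinates $5,6,7,1,2,3$.

Finally mutate $t_4,\dots,t_7$. This is an MGS of length $3+128+4=135$. It has the following property.

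**(P)** Every $m_X$ is a term, and
$$m_{\{5,6,7\}}\prec m_{\{i\}}\quad(i\le3),\qquad m_{[7]\setminus\{j\}}\prec m_{\{4,5,6,7\}}\quad(j\ge4).$$

We claim that every polygon move preserves (P). A move can reverse two surviving terms only if their pairing is $0$ or $\pm1$. The displayed pairs have pairing $-2$. So it suffices to show that no move deletes a term $m_X$.

The exceptional representation of dimension $m_Y$ maps nontrivially to that of dimension $m_X$ whenever $X\subseteq Y$. The simple representation at $s_i$ is a quotient of the one of dimension $m_\varnothing$. The simple representation at $t_j$ embeds in the one of dimension $m_{[7]}$. By (F3), any MGS with (P) therefore satisfies
$$s_i\prec m_\varnothing,\qquad m_X\prec m_Y\ \ (X\subsetneq Y),\qquad m_{[7]}\prec t_j.\tag{6}$$

Suppose $m_X$ is the middle of three consecutive terms $(c,\,c+d,\,d)$ with $\omega(c,d)=1$. One of $c,d$ does not involve $o$, so by (F3) it is a single leaf. There are two possibilities.

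- The triple is $(m_{X\setminus\{j\}},\,m_X,\,t_j)$. Then (6) forces $X=[7]$. But by (P) and (6), $m_{\{4,5,6,7\}}$ lies between the first two terms.
- The triple is $(s_i,\,m_X,\,m_{X\cup\{i\}})$. Then (6) forces $X=\varnothing$. But $m_{\{5,6,7\}}$ lies between the last two terms.

Both contradict consecutiveness, so (P) is preserved. Our MGS therefore cannot be deformed into one of length $8$, such as $(t_4,\dots,t_7,o,s_1,s_2,s_3)$.

Finally, the Gorsky–Williams conjecture implies that an MGS $\mathcal G$ can be deformed across polygons into $\mathcal G'$ whenever every indecomposable two-term silting summand occurring in $\mathcal G'$ also occurs in $\mathcal G$. An MGS of length $8$ involves only the eight indecomposable projectives and their shifts, and these occur in every MGS. So that conjecture fails as well. ∎

## References

- [A] J. Allman, *Interpolating factorizations for acyclic Donaldson–Thomas invariants*, arXiv:1807.02179.
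- [BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, Int. Math. Res. Not. (2014), 4547–4586; arXiv:1205.2050.
- [BHIT] T. Brüstle, S. Hermes, K. Igusa, G. Todorov, *Semi-invariant pictures and two conjectures on maximal green sequences*, J. Algebra 473 (2017); arXiv:1503.07945.
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).
- [GM] A. Garver, T. McConville, *Lattice properties of oriented exchange graphs and torsion classes*, Algebr. Represent. Theory 22 (2019).
- [GMS] A. Garver, T. McConville, K. Serhiyenko, *Minimal length maximal green sequences*, Adv. Appl. Math. 96 (2018); arXiv:1702.07313.
- [GW] M. Gorsky, N. J. Williams, *A structural view of maximal green sequences*, arXiv:2301.08681.
- [HI] S. Hermes, K. Igusa, *The No Gap Conjecture for tame hereditary algebras*, J. Pure Appl. Algebra 223 (2019); arXiv:1601.04054.
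- [I] K. Igusa, *Linearity of stability conditions*, Comm. Algebra 48 (2020); arXiv:1706.06986.
- [Ka] R. Kase, *Remarks on the lengths of maximal green sequences for type $\widetilde A_{n,1}$-quivers*, RIMS Kôkyûroku, no. 1992.
- [Ke] B. Keller, *On cluster theory and quantum dilogarithm identities*, arXiv:1102.4148.
- [KN] R. Kase, K. Nakashima, *Lengths of maximal green sequences for tame path algebras*, arXiv:2010.13996.
- [M] G. Muller, *The existence of a maximal green sequence is not invariant under quiver mutation*, Electron. J. Combin. 23 (2016); arXiv:1503.04675.
- [NZ] T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, Contemp. Math. 565 (2012).
- [S] D. Soukup, *Complexity of quiver mutation equivalence*, arXiv:2306.03232.
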